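# Matrix approximation and continuous fields for the quantum Gromov–Hausdorff propinquity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar and Latrémolière constructed (2,0)-quasi-Leibniz Lip-norms on AF algebras with a faithful trace. They proved that these spaces are limits of finite-dimensional ones for the quantum propinquity. We show that an arbitrary (2,0)-quasi-Leibniz quantum compact metric space is such a limit if and only if its C\*-algebra is MF. For Lip-norms given by commutators, the same holds within the Leibniz class, with finite spectral triples on full matrix algebras as approximants. We also prove that the quantum propinquity is complete and has the same topology as the dual propinquity. Finally, the quotients of any separable unital C\*-algebra carry Leibniz Lip-norms that vary continuously with the ideal.

## 1. Introduction

C\*-algebras are nonzero and unital, and homomorphisms and representations are unital. C\*-algebras are also separable, except for auxiliary ones such as $B(H)$ and infinite products.

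Fix $C\ge1$ and $D\ge0$. For $a,b\in A_{sa}$, let $a\bullet b$ denote either $(ab+ba)/2$ or $(ab-ba)/2i$. A **$(C,D)$-seminorm** is a lower semicontinuous seminorm $N:A_{sa}\to[0,\infty]$ with $N(1)=0$ such that, for both products,

$$N(a\bullet b)\le C\big(\|a\|N(b)+\|b\|N(a)\big)+DN(a)N(b)\tag{1}$$

whenever $N(a),N(b)<\infty$. *Leibniz* means $(C,D)=(1,0)$.

Put $K(N)=\{N\le1\}$. We call $N$ a **Lip-norm**, and $(A,N)$ a **$(C,D)$-space**, if $N$ is finite on a dense subspace and $K(N)$ is totally bounded modulo $\mathbb R1$. By Rieffel's criterion [R1], these are the $(C,D)$-quasi-Leibniz quantum compact metric spaces of [AL1]. We write $\Lambda$ and $\Lambda^*$ for the quantum and dual propinquities on this class.

### Known results

Aguilar and Latrémolière [AL1, Theorem 3.5] consider an AF algebra $A=\overline{\bigcup A_n}$ with a faithful trace, trace-preserving expectations $\mathbb E_n$, and weights $\beta(n)\to0$. They show that $L(a)=\sup_n\|a-\mathbb E_na\|/\beta(n)$ is a $(2,0)$-Lip-norm with $\Lambda((A_n,L),(A,L))\le\beta(n)$. They deduce continuity of the UHF and Effros–Shen families, and note that $\Lambda$ is not known to be complete.

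The strongest related results that I know are these.

* Aguilar [Ag1] removes the trace by using a different, Leibniz, Lip-norm. Continuity of the Effros–Shen family for particular Leibniz Lip-norms is proved in [AGKL, AAAKM]. Sufficient conditions for convergence of quotients of AF algebras are given in [Ag2].
* Latrémolière [L3] shows that nuclear quasidiagonal Leibniz spaces are $\Lambda^*$-limits of finite-dimensional $(C,D)$-spaces, for any $C>1$ and $D>0$. He leaves open both the description of the closure of the finite-dimensional spaces and whether the loss in the constants is necessary.
* Compact metric spaces are $\Lambda$-limits of $(2,0)$-spaces on full matrix algebras [AL2]. Leibniz matrix approximations are known in special cases, such as quantum tori [L4] and coadjoint orbits [R3].
* For Li's C\*-algebraic distance, convergence criteria in terms of continuous fields are in [Li], and the relation to MF algebras is in [KL, §5]. No Leibniz condition is imposed on the approximants there.

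### New results

A **field** from a sequence $(B_n)$ to $A$ is a separable C\*-algebra $E$ with surjective homomorphisms $q_n:E\to B_n$ and $q:E\to A$ such that $\|q_nx\|\to\|qx\|$ for all $x\in E$. We write $B_n\rightsquigarrow A$ if a field exists. This says that the algebras are the fibres of a unital continuous field over $\mathbb N\cup\{\infty\}$.

The algebra $A$ is **MF** if it embeds in some $\prod M_{k_n}(\mathbb C)/\bigoplus M_{k_n}(\mathbb C)$ [BK].

A **commutator seminorm** is a supremum of seminorms $a\mapsto\|[T,\pi(a)]\|$, where $\pi$ is a representation and $T$ is bounded and self-adjoint. Such a seminorm is Leibniz. Self-adjointness is no restriction, since $T$ can be replaced by $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$. Examples include classical Lipschitz seminorms and Rieffel's Lip-norms from group actions. They also include the seminorm of any spectral triple on its maximal domain, because $\|[\mathcal D,\pi(a)]\|=\sup_{t>0}t^{-1}\|[e^{it\mathcal D},\pi(a)]\|$.

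**Theorem A.** *Let $(A,L)$ be a $(C,D)$-space. Assume that $C\ge3/2$, or that $D>0$, or that $L$ is a supremum of norm-continuous $(C,D)$-seminorms.*

1. *A sequence $(B_n)$ admits $(C,D)$-Lip-norms $L_n$ with $\Lambda((B_n,L_n),(A,L))\to0$ if and only if $B_n\rightsquigarrow A$.*
2. *$(A,L)$ is a $\Lambda$-limit of finite-dimensional $(C,D)$-spaces if and only if $A$ is MF. The approximating algebras can then be taken to be full matrix algebras.*
3. *If $L$ is a commutator seminorm, the $L_n$ in (1) and (2) can be taken to be commutator seminorms. When $B_n$ is finite-dimensional, one can take $L_n=\|[\mathcal D_n,\pi_n(\cdot)]\|$ for a spectral triple on a finite-dimensional Hilbert space.*
4. *Let $C\ge3/2$ and $A=\overline{\bigcup A_n}$, with $A_n$ increasing finite-dimensional unital subalgebras. Then there are explicit $(C,D)$-Lip-norms $L_n$ on $A_n$ with*
$$\Lambda((A_n,L_n),(A,L))\le\rho_n:=\sup_{L(a)\le1}\operatorname{dist}(a,A_n)\longrightarrow0 .$$

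For the Lip-norms of [AL1] we have $\rho_n\le\beta(n)$. So (4) extends their estimate to every $(2,0)$-Lip-norm on every unital AF algebra. Part (2) determines the closure of the finite-dimensional spaces in their class exactly. It covers non-exact algebras such as $C^*(\mathbb F_2)$, and non-quasidiagonal ones such as $C^*_r(\mathbb F_2)$, which is MF by [HT]. Part (3) shows that no loss in the Leibniz constants is needed for commutator Lip-norms.

**Theorem B.** *For all $C\ge1$ and $D\ge0$, the metrics $\Lambda$ and $\Lambda^*$ have the same convergent sequences, and $\Lambda$ is complete.*

Let $\operatorname{Id}(E)$ be the set of proper closed ideals of $E$ with the Fell topology. This is the compact metrizable topology of pointwise convergence of the seminorms $x\mapsto\|x+I\|$.

**Theorem C.** *For every separable unital C\*-algebra $E$ there are Leibniz Lip-norms $L_I$ on $E/I$ such that $I\mapsto(E/I,L_I)$ is $\Lambda$-continuous on all of $\operatorname{Id}(E)$.*

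**What is not proved.** Suppose that $D=0$, that $C<3/2$, and that $L$ is not a supremum of continuous $(C,0)$-seminorms. Then Theorem A gives approximants only in the classes $(C,D')$, for every $D'>0$. I do not know whether such Lip-norms exist. Also, part (3) concerns the metrics of the spectral triples, not the spectral propinquity.

**Borrowed ideas.** Lemma 2 uses the averaging behind quasicentral approximate units [Ar]. Pivots of a similar kind were used for quantum tori in [L4]. Lemma 4 is a uniform, quantitative relative of Hadwin's asymptotic double commutant theorem [H] and of Rieffel's commutator formula for the distance to a subalgebra [R2].

## 2. Preliminaries

The state space $\mathcal S(A)$ of a $(C,D)$-space is compact for the metric $\operatorname{mk}_L(\varphi,\psi)=\sup_{K(L)}|\varphi-\psi|$.

A *bridge* from $(B,L_B)$ to $(A,L_A)$ consists of embeddings $\sigma_B,\sigma_A$ into a C\*-algebra $G$ and an element $\omega\in G$ whose level set
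$$\{\psi\in\mathcal S(G):\psi(\omega g)=\psi(g\omega)=\psi(g)\text{ for all }g\}$$
is nonempty. Its *reach* is the Hausdorff distance between $K(L_B)$ and $K(L_A)$, measured by $\|\sigma_B(b)\omega-\omega\sigma_A(a)\|$. Its *height* is the least $h$ such that the restrictions of the level set are $h$-dense in both state spaces. Its *length* is the larger of the two.

A *tunnel* is a $(C,D)$-space $(G,\tilde L)$ with surjections onto $A$ and $B$ for which $L_A,L_B$ are the quotient seminorms of $\tilde L$. Its *extent* is the least $\chi$ such that $\mathcal S(A)$ and $\mathcal S(B)$ are each $\chi$-dense in $\mathcal S(G)$.

We use the following facts from [L1, L2, L3]. Both $\Lambda$ and $\Lambda^*$ are metrics up to isometric isomorphism. The metric $\Lambda$ is at most the length of any bridge. The metric $\Lambda^*$ is the infimum of the extents of tunnels, is complete, and satisfies $\Lambda^*\le2\Lambda$.

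Put $r(a)=\operatorname{dist}(a,\mathbb R1)$. If $W$ is the tensor flip in a faithful representation, then $2r(a)=\|[W,a\otimes1]\|$. So $r$ is a commutator seminorm.

Call $a$ **centred** if $\|a\|=r(a)$. Every $a\in A_{sa}$ equals $a_0+\alpha1$ with $a_0$ centred and $\|a\|=\|a_0\|+|\alpha|$. If also $b=b_0+\beta1$, then $a\bullet b-a_0\bullet b_0$ is either $0$ or $\alpha b_0+\beta a_0+\alpha\beta1$. Hence it suffices to check (1) for centred $a,b$ of norm one. The centred elements in the unit ball of a Lip-norm form a compact set. Suprema of $(C,D)$-seminorms are $(C,D)$-seminorms.

Given a field and $x\in E$, write $x_n=q_nx$ and $x_\infty=qx$, and similarly for subsets of $E$. Superscripts on elements and sets are indices. The convergence $\|x_n\|\to\|x_\infty\|$ is uniform on compact sets. For states $\varphi_n$ of $B_n$ and $\varphi$ of $A$, write $\varphi_n\to\varphi$ if $\varphi_n(x_n)\to\varphi(x_\infty)$ for all $x\in E$.

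**Lemma 1.** *In a field, every sequence $\varphi_n\in\mathcal S(B_n)$ has a subsequence converging to a state of $A$. Every state of $A$ is the limit of a full sequence $\varphi_n\in\mathcal S(B_n)$.*

*Proof.* A weak\* limit point $\psi$ of $(\varphi_n\circ q_n)$ satisfies $|\psi(x)|\le\|x_\infty\|$, so it factors through $A$. This gives the first claim.

For $x^1,\dots,x^m\in E_{sa}$, the compact convex set $\{(\psi(x^i_n))_i:\psi\in\mathcal S(B_n)\}\subset\mathbb R^m$ has support function $c\mapsto\max\operatorname{spec}(\sum c_ix^i_n)$. Since $\max\operatorname{spec}(y)=\|y+t\|-t$ for $t\ge\|y\|$, these functions converge uniformly on the unit sphere to the corresponding function for $A$. So the sets converge in Hausdorff distance. Apply this to the initial segments of a dense sequence in $E_{sa}$ and diagonalize. ∎

## 3. Pivots and the proof of Theorem B

**Lemma 2.** *In a field, let $\varphi_n\to\varphi$, with GNS triples $(\pi_n,H_n,\xi_n)$ and $(\pi,H,\xi)$. Let $Q\subset E_{sa}$ be compact and $\varepsilon>0$. There are contractions $\omega_n:H\to H_n$ such that:*

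* *(a) $\omega_n\xi=\xi_n$ and $\omega_n^*\xi_n=\xi$;*
* *(b) for large $n$, $\|\pi_n(x_n)\omega_n-\omega_n\pi(x_\infty)\|\le\varepsilon$ for all $x\in Q$;*
* *(c) $\|\omega_n^*\zeta_n\|\to0$ whenever $\zeta_n\in H_n$ is a bounded sequence with $\langle\pi_n(x_n)\xi_n,\zeta_n\rangle\to0$ for all $x\in E$.*

*Proof.* Let $F$ be a finite $\varepsilon/4$-net in $Q$. It suffices to obtain (b) on $F$ with $\varepsilon/2$ in place of $\varepsilon$. Choose $m$ with $2\|x\|/m<\varepsilon/2$ for all $x\in F$.

Let $V^k$ be the span of the products of at most $k$ elements of $F$, with $V^0=\mathbb C1$. Let $P_k$ be the projection onto the finite-dimensional space $\pi(V^k_\infty)\xi$. Put $\Delta_k=P_k-P_{k-1}$, where $P_{-1}=0$, and
$$h=\frac1m\sum_{k=0}^{m-1}P_k .$$
For $x\in F$, the self-adjoint operator $X=\pi(x_\infty)$ maps $P_kH$ into $P_{k+1}H$. Hence
$$[X,P_k]=\Delta_{k+1}X\Delta_k-\Delta_kX\Delta_{k+1}.$$
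The operators $\Delta_{k+1}X\Delta_k$ have mutually orthogonal supports and mutually orthogonal ranges. So $\|[X,h]\|\le2\|X\|/m<\varepsilon/2$.

Choose $v^1=1,v^2,\dots,v^d\in V^m$ such that the vectors $e^i=\pi(v^i_\infty)\xi$ form an orthonormal basis of $P_mH$. The Gram matrix of the vectors $\pi_n(v^i_n)\xi_n$ tends to the identity. For large $n$, Gram–Schmidt therefore gives orthonormal vectors $e^i_n$ with $e^1_n=\xi_n$ and $\|e^i_n-\pi_n(v^i_n)\xi_n\|\to0$. Let $U_n$ send $e^i$ to $e^i_n$ and vanish on $(P_mH)^\perp$.

Let $v\in V^m$ and write $\pi(v_\infty)\xi=\sum c_ie^i$. Then $w=v-\sum c_iv^i$ satisfies $\varphi_n(w_n^*w_n)\to\varphi(w_\infty^*w_\infty)=0$. Thus
$$\|U_n\pi(v_\infty)\xi-\pi_n(v_n)\xi_n\|\to0 .$$
Apply this to $v$ and $xv$, for $v\in V^{m-1}$ and $x\in F$. Since $P_{m-1}$ has finite rank, we get $\|(\pi_n(x_n)U_n-U_nX)P_{m-1}\|\to0$.

Put $\omega_n=U_nh$. For the finitely many $n$ where $U_n$ is undefined, use the rank-one partial isometry $\xi\mapsto\xi_n$. Part (a) holds because $h\xi=\xi$. Part (b) follows from
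$$\pi_n(x_n)\omega_n-\omega_nX=(\pi_n(x_n)U_n-U_nX)h+U_n[X,h].$$
Part (c) holds because $U_n^*\zeta_n=\sum_i\langle\zeta_n,e^i_n\rangle e^i\to0$. ∎

**Proposition 3.** *For $(C,D)$-spaces $(B_n,L_n)$ and $(A,L)$, convergence for $\Lambda$ and convergence for $\Lambda^*$ are each equivalent to the existence of a field with the following two properties.*

* **(I)** *If $x\in E_{sa}$ and $x_\infty\in K(L)$, then $\operatorname{dist}(x_n,K(L_n))\to0$.*
* **(II)** *If centred $b_n\in K(L_n)$ are given for infinitely many $n$, then there is $x\in E_{sa}$ with $x_\infty\in K(L)$ and $\|b_n-x_n\|\to0$ along a subsequence.*

*Proof.* Convergence for $\Lambda$ implies convergence for $\Lambda^*$. We prove the other two implications of a cycle.

**From $\Lambda^*$ to a field.** Take tunnels $(G_n,\tilde L_n)$ with surjections $\alpha_n$ onto $A$ and $\beta_n$ onto $B_n$, and with extents $\chi_n\to0$. For self-adjoint $d$ with $\tilde L_n(d)<\infty$, evaluation on states gives
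$$\|d\|-\chi_n\tilde L_n(d)\le\|\alpha_nd\|,\ \|\beta_nd\|\le\|d\|.\tag{2}$$

Let $(a^k)$ be dense in $K(L)$. Choose self-adjoint $d^k_n$ with $\alpha_nd^k_n=a^k$ and $\tilde L_n(d^k_n)\le1+1/n$. By (2), these are bounded in $n$ for each $k$. Let $E\subset A\times\prod B_n$ be generated by $1$, the $c_0$-sum $\bigoplus B_n$, and the elements $x^k=(a^k,(\beta_nd^k_n)_n)$. The coordinate maps are surjective.

Let $d_n$ be a fixed polynomial in the $d^k_n$. By (1), $\tilde L_n(d_n^*d_n)$ is bounded. Applying (2) to $d_n^*d_n$ shows that $\|\beta_nd_n\|$ converges to the constant $\|\alpha_nd_n\|$. By density, $E$ is a field. Property (I) holds for each $x^k$, hence in general by density of $(a^k)$.

For (II), lift $b_n$ to a self-adjoint $d_n$ with $\tilde L_n(d_n)\le1+1/n$. By compactness, there are real $t_n$ such that $\alpha_nd_n-t_n\to a\in K(L)$ along a subsequence. Choose $x\in E_{sa}$ with $x_\infty=a$. Applying (2) to $d_n-t_n-d^k_n$ gives
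$$\limsup\|b_n-t_n-x_n\|\le2\|a-a^k\|\quad\text{for every }k.$$
So the left side is $0$. Since $b_n$ is centred, $|t_n|\le\|b_n-t_n\|$, which is bounded. Pass to a subsequence with $t_n\to t$ and replace $x$ by $x+t$.

**From a field to $\Lambda$.** Fix $\varepsilon>0$. Choose a finite $F\subset E_{sa}$ with $F_\infty\subset K(L)$ such that every point of $K(L)$ is within $\varepsilon$ of $F_\infty+\mathbb R1$. Choose an $\varepsilon$-net $\varphi^1,\dots,\varphi^p$ in $\mathcal S(A)$, and states $\varphi^j_n\to\varphi^j$. For large $n$:

1. every point of $F_n$ is within $\varepsilon$ of $K(L_n)$;
2. every point of $K(L_n)$ is within $2\varepsilon$ of $F_n+\mathbb R1$;
3. every $\psi\in\mathcal S(B_n)$ satisfies $|\psi-\varphi^j_n|\le2\varepsilon$ on $F_n$ for some $j$.

The first statement follows from (I). If the second or third failed infinitely often, the subsequence given by (II) or by Lemma 1 would contradict the choice of the nets.

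Apply Lemma 2 to each $\varphi^j_n\to\varphi^j$ with $Q=F$, obtaining $\omega^j_n$. Let $\sigma$ be the direct sum of the GNS representations of the $\varphi^j$ and a faithful representation of $A$ on a separable infinite-dimensional space. Define $\sigma_n$ in the same way for $B_n$, and put $\omega=(\bigoplus_j\omega^j_n)\oplus0$.

Identify the two Hilbert spaces by a unitary that carries the orthonormal family of cyclic vectors $(\xi^j)_j$ to $(\xi^j_n)_j$. Then $\omega$ and $\omega^*$ fix these vectors, so their vector states lie in the level set of $\omega$. These states restrict to $\varphi^j$ on $A$ and to $\varphi^j_n$ on $B_n$. We have thus built a bridge.

Since $\|\omega\|\le1$, statements 1 and 2 and Lemma 2(b) bound its reach by $3\varepsilon$. By statements 2 and 3, the $\varphi^j_n$ are $6\varepsilon$-dense in $\mathcal S(B_n)$. So its length is at most $6\varepsilon$. ∎

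*Proof of Theorem B.* The first assertion is contained in Proposition 3. A $\Lambda$-Cauchy sequence is $\Lambda^*$-Cauchy. It therefore converges for $\Lambda^*$, and hence for $\Lambda$. ∎

## 4. Seminorms from almost commuting operators

For a bounded set $Q\subset B_{sa}$ and $0<M\le\infty$, define
$$S_{Q,M}(b)=\sup\big\{\|[T,\pi(b)]\|:\ \|T\|\le M,\ \|[T,\pi(y)]\|\le1\text{ for all }y\in Q\big\}.$$
The supremum is over all representations $\pi$ and bounded self-adjoint $T$. This commutator seminorm increases with $M$, is at most $1$ on $Q$, and is at most $2M\|\cdot\|$. If $Q$ lies in the ball of radius $R\ge1$ and $M\ge1$, then taking $T=W/(2R)$ gives
$$r\le R\,S_{Q,M}.\tag{3}$$

**Lemma 4.** *Let $E$ be separable, let $Q\subset E_{sa}$ be compact, and let $M,R,\varepsilon\in(0,\infty)$. There is a compact $Z\subset E_{sa}$ such that, for every surjection $p:E\to B$ and every $b\in B_{sa}$ with $\|b\|\le R$,*
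$$\operatorname{dist}(b,p(Z))\le M^{-1}S_{p(Q),M}(b)+\varepsilon .$$

*Proof.* Let $(z^i)$ be dense in $E_{sa}$, and put $Z^n=\{\sum_{i\le n}c_iz^i:c_i\in[-n,n]\}$. Suppose that each $Z^n$ fails, for some $q_n:E\to B_n$ and some $b_n$. By Hahn–Banach there are self-adjoint functionals $f_n$ on $B_n$ of norm one with
$$f_n(b_n)>\sup_{z\in Z^n}|f_n(q_nz)|+M^{-1}S_{q_n(Q),M}(b_n)+\varepsilon.\tag{4}$$
Then $|f_n(q_nz^i)|\le R/n$ for $i\le n$. Hence $f_n(q_nx)\to0$ for all $x\in E$.

Pass to a subsequence along which $\|q_nx\|$ converges for every $x$. The limit is a C\*-seminorm, hence the norm of a quotient $A$ of $E$, and we have a field. By Lemma 1 we may also assume that the states $\varphi_n=f_n^++f_n^-$ converge. Cauchy–Schwarz gives $|f_n(b)|\le\varphi_n(b^*b)^{1/2}$. So in the GNS representation of $\varphi_n$ we have $f_n=\langle\pi_n(\cdot)\xi_n,\zeta_n\rangle$ with $\|\zeta_n\|\le1$.

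Apply Lemma 2 with tolerance $1/(2M)$ and put $T_n=\omega_n\omega_n^*$. Then $\|T_n\|\le1$, $T_n\xi_n=\xi_n$ and $\|T_n\zeta_n\|\to0$. For large $n$, part (b) and its adjoint give $\|[T_n,\pi_n(x_n)]\|\le1/M$ for $x\in Q$. So $MT_n$ is admissible in the definition of $S_{Q_n,M}$, and
$$f_n(b_n)=\langle[\pi_n(b_n),T_n]\xi_n,\zeta_n\rangle+o(1)\le M^{-1}S_{Q_n,M}(b_n)+o(1).$$
This contradicts (4). ∎

In particular, **every separable $B$ has a commutator Lip-norm**. Take $S_{Q,\infty}$ for a compact $Q\subset B_{sa}$ with dense span. The centred elements of its unit ball are bounded by (3), and are totally bounded by Lemma 4 with $p=\mathrm{id}$.

**Lemma 5.** *In a field, let $b_n\in(B_n)_{sa}$ be given for infinitely many $n$. Suppose that for each $\varepsilon>0$ there is a compact $Z\subset E_{sa}$ with $\limsup\operatorname{dist}(b_n,Z_n)\le\varepsilon$. Then $\|b_n-x_n\|\to0$ along a subsequence, for some $x\in E_{sa}$.*

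*Proof.* A diagonal argument gives one subsequence and elements $z^j\in E_{sa}$ with $\limsup\|b_n-z^j_n\|\le2^{-j}$ for all $j$. Then $\|z^j_\infty-z^k_\infty\|\le2^{-j}+2^{-k}$. Let $x\in E_{sa}$ lift $\lim_jz^j_\infty$. Then $\limsup\|b_n-x_n\|\le2^{1-j}$ for all $j$. ∎

## 5. Transporting seminorms without changing the constants

**Lemma 6.** *Fix a field and a compact set $Q\subset E_{sa}$.*

*(a) Let $N$ be a supremum of continuous $(C,D)$-seminorms on $A$, with $N\le1$ on $Q_\infty$. Then there are continuous $(C,D)$-seminorms $N_n$ on $B_n$ such that*

* **(T1)** $\limsup_n\sup_{Q_n}N_n\le1$;
* **(T2)** $\liminf N_n(b_n)\ge N(y_\infty)$ *whenever $y\in E_{sa}$ and $\|b_n-y_n\|\to0$, also along subsequences.*

*(b) If $N$ is a commutator seminorm, the $N_n$ can be taken to be continuous commutator seminorms.*

*(c) For $M<\infty$ and $y\in E_{sa}$, we have $S_{Q_n,M}(y_n)\to S_{Q_\infty,M}(y_\infty)$.*

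*Proof.* By the Lindelöf property, a supremum of continuous functions on $A_{sa}$ is the supremum of a countable subfamily. Suppose $N=\sup_jN^j$, and that $(N^j_n)_n$ satisfies (T1) and (T2) for $N^j$. Then $\max_{j\le J(n)}N^j_n$ satisfies them for $N$, provided $J(n)\to\infty$ slowly enough. So in (a) and (b) we may treat one member of the supremum at a time.

**(a)** Assume $N\le\Gamma\|\cdot\|$. By Hahn–Banach and the Jordan decomposition, $N=\sup_jc_j|\varphi^j-\psi^j|$ for countably many states $\varphi^j,\psi^j$ and constants $0\le2c_j\le\Gamma$. Approximate these states by Lemma 1, and put
$$P_n=\max_{j\le J(n)}c_j|\varphi^j_n-\psi^j_n|.$$
Then $P_n(1)=0$ and $P_n\le\Gamma\|\cdot\|$. If $J(n)\to\infty$ slowly enough, then $P_n(x_n)\to N(x_\infty)$ on a countable dense subset of $E_{sa}$. By equicontinuity this holds uniformly on compact sets. Any seminorms dominating $P_n$ therefore satisfy (T2).

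*Claim.* For each $\delta\in(0,1]$ there is $M<\infty$ such that
$$N_n=\max\{P_n+\delta r,\ S_{Q_n,M}\}$$
is a $(C,D)$-seminorm for all large $n$.

Given the claim, letting $\delta\to0$ slowly with $n$ yields (T1). For the finitely many remaining $n$ take $N_n=0$.

To prove the claim, put $\Phi(s,t)=C(s+t)+Dst$. Since $S_{Q_n,M}$ is Leibniz, it suffices to show
$$(P_n+\delta r)(a\bullet b)\le\Phi(N_n(a),N_n(b))\tag{5}$$
for centred $a,b\in B_n$ of norm one. The left side is at most $\Gamma+1$. So (5) holds if $S_{Q_n,M}$ is at least $\Gamma+1$ at $a$ or at $b$.

Otherwise, use Lemma 4 with $R=1$ and $\varepsilon=1/M$. It gives a compact $Z$, independent of $n,a,b$, and $x,y\in Z$ with
$$\|a-x_n\|,\ \|b-y_n\|\le\eta:=(\Gamma+2)/M.$$
Take $M$ so large that $\eta\le1$. With errors $o(1)$ that are uniform on $Z\times Z$,
$$\|x_\infty\|\le1+\eta+o(1),\qquad N(x_\infty)\le P_n(a)+\Gamma\eta+o(1),$$
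and likewise for $y$ and $b$. Using (1) for $N$, we get
$$P_n(a\bullet b)\le N(x_\infty\bullet y_\infty)+3\Gamma\eta+o(1)\le\Phi(P_n(a),P_n(b))+c\eta+o(1),$$
where $c$ depends only on $C,D,\Gamma$. Fix $M$ with $c\eta<\delta$. For large $n$, the left side of (5) is then at most
$$\Phi(P_n(a),P_n(b))+2\delta\le\Phi(P_n(a)+\delta,\ P_n(b)+\delta).$$
Since $r(a)=r(b)=1$, this proves (5).

**(b)** The operator $i[T,\pi(a)]$ is self-adjoint. So $N$ is a supremum of functions $a\mapsto|\langle[T,\pi(a)]\xi,\xi\rangle|$, where $\|\xi\|=1$ and $\|[T,\pi(\cdot)]\|\le N$. Fix one of them. Compressing $T$ to the reducing subspace generated by $\xi$, we may assume that $(\pi,\xi)$ is the GNS representation of a state $\varphi$.

Lemmas 1 and 2 and a diagonal argument give states $\varphi_n\to\varphi$ and contractions $\omega_n$ with $\omega_n^*\xi_n=\xi$ and $\|\pi_n(x_n)\omega_n-\omega_n\pi(x_\infty)\|\to0$ for every $x\in E_{sa}$. Put $T_n=\omega_nT\omega_n^*$. Then $\|T_n\|\le\|T\|$, and
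$$\big\|[T_n,\pi_n(x_n)]-\omega_n[T,\pi(x_\infty)]\omega_n^*\big\|\to0$$
uniformly on compact sets. Hence $N_n=\|[T_n,\pi_n(\cdot)]\|$ satisfies (T1). Evaluating at $\xi_n$ gives (T2) for the chosen function.

**(c)** Apply the construction in (b) to a pair $(\pi,T)$ admissible for $S_{Q_\infty,M}$. After division by a factor $1+o(1)$, the operator $T_n$ is admissible for $S_{Q_n,M}$. So $\liminf S_{Q_n,M}(y_n)\ge S_{Q_\infty,M}(y_\infty)$.

Conversely, take admissible pairs $(\pi_n,T_n)$ for which $\|[T_n,\pi_n(y_n)]\|$ tends to the upper limit along a subsequence. Take a free ultrafilter on that subsequence. On the Hilbert space ultraproduct, $x_\infty\mapsto(\pi_n(x_n))_n$ is a well-defined representation of $A$. Operator norms there are ultralimits of norms. So $(T_n)_n$ is admissible, and the upper limit is at most $S_{Q_\infty,M}(y_\infty)$. ∎

## 6. Proof of Theorem A

**Lemma 7.** *Let $L$ be a $(C,D)$-Lip-norm, let $K=K(L)$, and let $U$ be the closed unit ball of $A_{sa}$. The Minkowski functional of $\theta K+\rho U$ is a continuous $(C,D)$-seminorm in each of these cases:*

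* *(i) $C\ge3/2$, $\theta=1$ and $\rho>0$;*
* *(ii) $0<\theta<1$ and $0<\rho\le(1-\theta)D/(2C)$.*

*As $\rho\downarrow0$, these seminorms increase to $L/\theta$.*

*Proof.* The functional is at most $\|\cdot\|/\rho$ and vanishes at $1$. The last assertion holds because $K$ is closed.

Let $a=a'+e$ and $b=b'+f$ be nonzero, with $a',b'\in\theta K$ and $\|e\|,\|f\|\le\rho$. Put $s=\|a\|$, $t=\|b\|$ and $m=C(s+t)+D$. By homogeneity it suffices to show that $a\bullet b\in m(\theta K+\rho U)$. We have
$$L(a'\bullet b')\le\theta\big(C(s+t+2\rho)+\theta D\big),$$
$$\|a\bullet b-a'\bullet b'\|=\|e\bullet b+a\bullet f-e\bullet f\|\le\rho(s+t+\rho).$$
In case (ii) these bounds are at most $\theta m$ and $\rho m$ respectively, as required.

In case (i), put $\kappa=m/(m+2C\rho)$, so that $\kappa\,a'\bullet b'\in mK$. Since $1-\kappa=2C\rho\kappa/m\le2\rho\kappa/(s+t)$ and $4st\le(s+t)^2$,
$$\begin{aligned}\|a\bullet b-\kappa\,a'\bullet b'\|&\le(1-\kappa)st+\kappa\rho(s+t+\rho)\\&\le\kappa\rho\big(\tfrac32(s+t)+\rho\big)\le\kappa\rho(m+2C\rho)=\rho m.\qquad∎\end{aligned}$$

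**Proof of (1).** Necessity follows from Proposition 3. For sufficiency, fix a field. Suppose first that $L$ is a supremum of continuous $(C,D)$-seminorms. By Lemma 7(i), this includes the case $C\ge3/2$.

Compact sets lift through quotient maps of Banach spaces. So we can choose a compact $Q\subset E_{sa}$ such that $Q_\infty$ is the set of centred elements of $K(L)$. Take $N_n$ from Lemma 6(a) for $N=L$, and put
$$L_n'=\max\{N_n,\ S_{Q_n,n}\}.$$
This is a continuous $(C,D)$-seminorm. It is at most $1+\gamma_n$ on $Q_n$, where $0\le\gamma_n\to0$.

Let $L^0_n$ be a commutator Lip-norm on $B_n$. Since $L'_n$ is continuous, the points with $L^0_n<\infty$ and $L'_n<1$ are dense in $K(L'_n)$. Finitely many of them approximate the compact set $Q_n/(1+\gamma_n)$ to within $1/n$. Choose $\delta_n>0$ such that $\delta_nL^0_n\le1$ at these points. Then
$$L_n=\max\{L'_n,\ \delta_nL^0_n\}$$
is a $(C,D)$-Lip-norm. Property (I) holds because $K(L)=Q_\infty+\mathbb R1$.

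For (II), let $b_n\in K(L_n)$ be centred. By (3), the $b_n$ are bounded. For each fixed $M$ we have $S_{Q_n,M}(b_n)\le1$ once $n\ge M$. Lemmas 4 and 5 give $x\in E_{sa}$ with $\|b_n-x_n\|\to0$ along a subsequence, and (T2) gives $L(x_\infty)\le1$. Proposition 3 now yields convergence.

It remains to treat $D>0$. By Lemma 7(ii), the case just proved applies to $L/\theta$ for each $\theta\in(0,1)$. The identity bridge gives
$$\Lambda((A,L/\theta),(A,L))\le(1-\theta)\sup_{K(L)}r .$$
Let $\theta\to1$ slowly with $n$.

**Proof of (2).** If $B_n\rightsquigarrow A$, then $A$ embeds in $\prod B_n/\bigoplus B_n$. So $A$ is MF if the $B_n$ are finite-dimensional.

Conversely, let $A\subset\prod M_{k_n}(\mathbb C)/\bigoplus M_{k_n}(\mathbb C)$. Cutting down by a projection that lifts $1_A$ and discarding zero blocks, we may assume that the inclusion is unital. The preimage $E'$ of $A$ in the product is separable. The quotient map $q$ satisfies $\|qx\|=\limsup_k\|x(k)\|$.

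Put $j_n(x)=\bigoplus_{k=n}^{m_n}x(k)$, viewed as a block diagonal element of a full matrix algebra $B_n$. If $m_n$ grows fast enough, then $\|j_nx\|\to\|qx\|$ on a countable dense subset of $E'$, hence on $E'$. The elements $(qx,(j_nx)_n)$, together with $\bigoplus B_n$, generate a field. Now apply (1).

**Proof of (3).** Using Lemma 6(b) in the proof of (1) makes each $L_n$ a commutator seminorm.

Suppose $B_n$ is finite-dimensional. By compression to cyclic subspaces, $L_n$ is a supremum of seminorms $\|[T,\pi(\cdot)]\|$ with $\pi$ finite-dimensional. The unit sphere of $(B_n)_{sa}/\mathbb R1$ is compact, so the maximum of finitely many of these is at least $(1+1/n)^{-1}L_n$. Take their direct sum, and add a faithful finite-dimensional summand with $T=0$. This is a finite spectral triple whose Lip-ball lies between $K(L_n)$ and $(1+1/n)K(L_n)$. Properties (I) and (II) persist.

**Proof of (4).** Compactness of $K(L)$ modulo scalars gives $\rho_n\to0$. If $\rho_n=0$, then $A_n=A$ and we take $L_n=L$.

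Otherwise let $L_n$ be the restriction to $A_n$ of the Minkowski functional of $K(L)+\rho_nU$. By Lemma 7(i) it is a $(C,D)$-seminorm. Its ball is
$$\{b\in(A_n)_{sa}:\operatorname{dist}(b,K(L))\le\rho_n\}.$$
This set is bounded modulo scalars, so $L_n$ is a Lip-norm. It is within Hausdorff distance $\rho_n$ of $K(L)$. The inclusion $A_n\subset A$ with $\omega=1$ is therefore a bridge of height $0$ and reach at most $\rho_n$. ∎

## 7. Proof of Theorem C

Let $(z^k)_{k\ge1}$ be dense in $E_{sa}$. Define compact sets $Q^k,Z^k\subset E_{sa}$ recursively. Put
$$Q^k=2^k\big(\{z^1,\dots,z^k\}\cup Z^1\cup\dots\cup Z^{k-1}\big),$$
and let $Z^k$ be given by Lemma 4 for $Q^k$, $M=2^k$, $R=1$ and $\varepsilon=4^{-k}$.

For the quotient map $p:E\to E/I$, put
$$s^k_I=S_{p(Q^k),2^k},\qquad L_I=r+\sum_{k\ge1}s^k_I .$$
This is a lower semicontinuous Leibniz seminorm. By construction,
$$s^j_I(pz)\le2^{-j}\qquad\text{for }z\in Z^k\cup\{z^k\}\text{ and }j>k,\tag{6}$$
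$$\operatorname{dist}(b,p(Z^k))\le2^{-k}\big(s^k_I(b)+2^{-k}\big)\qquad\text{for }\|b\|\le1.\tag{7}$$
By (6), $L_I$ is finite on a dense subspace. Centred elements of $K(L_I)$ have norm at most $1$, so they form a totally bounded set by (7). Thus $L_I$ is a Lip-norm.

Let $I_n\to I$. The quotient maps form a field, and we verify (I) and (II). The partial sums $L^k_I=r+\sum_{j\le k}s^j_I$ are at most $2^{k+2}\|\cdot\|$. Norm convergence gives $r(x_n)\to r(x_\infty)$, so Lemma 6(c) yields
$$L^k_{I_n}(x_n)\to L^k_I(x_\infty)\qquad(x\in E_{sa}).\tag{8}$$

For (II), let $b_n\in K(L_{I_n})$ be centred. By (7) and Lemma 5, $\|b_n-x_n\|\to0$ along a subsequence, for some $x\in E_{sa}$. By (8), $L^k_I(x_\infty)\le1$ for all $k$. Hence $x_\infty\in K(L_I)$.

For (I), we may assume that $a=x_\infty\in K(L_I)$ is centred. Put $\tau_k=s^k_I(a)+2^{-k}$. This tends to $0$ because the series defining $L_I(a)$ converges. By (7), choose $z\in Z^k$ with $\|a-z_\infty\|\le2^{-k}\tau_k$. By (6) and (8),
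$$\limsup_nL_{I_n}(z_n)\le L^k_I(z_\infty)+2^{-k}\le1+4\tau_k+2^{-k}<1+6\tau_k .$$
Thus $z_n/(1+6\tau_k)\in K(L_{I_n})$ for large $n$. It follows that
$$\limsup_n\operatorname{dist}(x_n,K(L_{I_n}))\le\Big\|a-\frac{z_\infty}{1+6\tau_k}\Big\|\le7\tau_k .$$
Letting $k\to\infty$ proves (I). Proposition 3 finishes the proof. ∎

**Corollary.** *Let $X$ be a topological space and $E$ a separable C\*-algebra. Let $q_t:E\to A_t$, for $t\in X$, be surjections such that $t\mapsto\|q_tx\|$ is continuous for every $x$. Then the $A_t$ carry Leibniz Lip-norms for which the family is $\Lambda$-continuous and has compact closure.*

Indeed, $t\mapsto\ker q_t$ is a continuous map into the compact space $\operatorname{Id}(E)$.

The corollary applies to every separable unital continuous field over a compact metrizable space. It also applies to the families of [AL1], with Lip-norms different from theirs. The $n$-th building block of the Effros–Shen algebra $\mathfrak{AF}_\theta$, and the embeddings that precede it, depend only on the first $n$ continued fraction digits of $\theta$. Let $E\subset\prod_\theta\mathfrak{AF}_\theta$ be generated by $1$ and the sections that equal a fixed element of that block on one cylinder of length $n$ and vanish elsewhere. Then $E$ is separable and surjects onto each $\mathfrak{AF}_\theta$, and polynomials in the generators have locally constant norm. The UHF family is handled in the same way.
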